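\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bdry}{\partial}
\newcommand{\hatT}{\widehat T}

\title[Genus, linking and bridge number in lens spaces]{Genus, linking and bridge number of knots in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a knot of order $s$ in a lens space, let $S$ be a rational Seifert surface for $K$, and put $\delta=s+\chi(S)$. Baker proved that $K$ has bridge number at most $1$ when $\bdry S$ is connected and $\delta>s/2$. We obtain this conclusion, for any number of boundary components, with $s/2$ replaced by a threshold computed from the linking form. For knots with an integral homology sphere surgery the new threshold is at most $s/2$, and can be as small as about $\sqrt s$. We deduce the Berge conjecture for surgeries of order $r\geq \frac83g+5$ on knots of genus $g$, for all knots of genus at most $9$, and, in every genus, for the homology classes arising from torus knots and their cables. This completes the proof of the Goda--Teragaito conjecture.
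\end{abstract}

\maketitle

\section{Statement of results}

Let $X$ be a lens space of order $r>0$, and let $K\subseteq X$ be a knot whose homology class has order $s$. A \emph{rational Seifert surface} for $K$ is a connected oriented surface $S$, properly embedded in $X-N(K)$, whose boundary consists of coherently oriented parallel curves that cross a meridian $s$ times in total. Take $S$ with $\chi(S)$ maximal and set
\[
\delta=s+\chi(S).
\]
If $S$ has genus $g$ and connected boundary, then $\delta=s-2g+1$. We say $K$ is \emph{$0$--bridge} if it is isotopic into the Heegaard torus of $X$. It has \emph{bridge number at most $1$} if it can be isotoped to meet each Heegaard solid torus in one boundary parallel arc. Baker \cite[Theorem 1.1]{baker} showed that the latter holds when $\bdry S$ is connected and $s\geq 4g-1$, that is, when $\delta>s/2$.

For a knot $J\subseteq X$, let $\lambda(J)$ be $s$ times the distance from $\lk(J,K)\in\Q/\Z$ to $0$. This is an integer between $0$ and $s/2$ that depends only on the homology classes of $J$ and $K$. Write $\lambda_1\leq\lambda_2$ for its values on the cores of the two Heegaard solid tori, and put $\lambda_0=\lambda(K)$.

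\begin{thm}\label{main}
Let $K$ be any knot in a lens space.
\begin{enumerate}
\item If $\delta>\lambda_1+\lambda_2$, then $K$ is $0$--bridge.
\item If $\delta>\lambda_2$ and $\delta\geq\lambda_0+\lambda_1$, then $K$ has bridge number at most $1$.
\end{enumerate}
\end{thm}

The inequality in (1) is sharp. The dual knot of $23$--surgery on the $(2,11)$--cable of the trefoil has $\delta=10$, $\lambda_1=4$ and $\lambda_2=6$, and it is not $0$--bridge because its exterior is toroidal.

If an integral surgery on $K$ gives a homology sphere, then $s=r$, $\bdry S$ is connected and $\lambda_0\leq1$; see \cite[Section 2]{rasmussen}. The second inequality in (2) then follows from the first. Moreover $\lambda_2$ is prime to $s$, so $\lambda_2<s/2$ when $s>2$. For these knots Baker's inequality therefore improves as follows.

\begin{cor}\label{cor:sphere}
Let $K$ be a knot of genus $g$ and order $s$ in a lens space, with an integral homology sphere surgery. If $s\geq 2g+\lambda_2$, then $K$ has bridge number at most $1$. In particular this holds when $s>2$ and $s\geq4g-2$.
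\end{cor}

A \emph{Berge knot} is a double-primitive knot in $S^3$ \cite{berge}. The Berge conjecture asserts that every knot in $S^3$ with a lens space surgery is a Berge knot.

\begin{thm}\label{thm:berge}
Let $K'\subseteq S^3$ be a knot of genus $g$ with a lens space surgery of order $r$. Then $K'$ is a Berge knot in each of the following cases.
\begin{enumerate}
\item $r\geq\frac83g+5$.
\item $g\leq9$ or $r\leq29$.
\item The surgery is integral, and its dual knot is homologous to the dual knot of an integral surgery, giving the same lens space, on a torus knot or a satellite knot $B$.
\end{enumerate}
In case {\rm(3)}, $K'$ is $B$ up to mirror image.
\end{thm}

\subsection{An overview of earlier work}
Baker's theorem gives the Berge conjecture for $r\geq4g-1$. Baker, Kegel and McCoy \cite[Corollary 1.13]{bkm} proved that $r\geq 3g+5$ occurs only for the $(2,2g+1)$ torus knots. Schmalian and Sivek \cite{ss} recently proved the conjecture for $g\leq5$, and they and Guo \cite{guo} independently settled the Bleiler--Litherland conjecture, which concerns $r<18$. Greene \cite{greene} showed that every integral lens space surgery has the same homological data as a surgery on a Berge knot, and our deduction of Theorem~\ref{thm:berge} from Theorem~\ref{main} depends on his work. In another direction, Li, Moriah and Pinsky \cite{lmp} proved the conjecture for knots of tunnel number one.

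For rational Seifert surfaces with disconnected boundary, which Baker asked about, Calegari and Gordon \cite[Theorem 5.2]{cg} treated the knots in lens spaces of rational genus less than $1/24$. In our notation this is the range $\delta>11s/12$.

\subsection{Proof of Theorem~\ref{thm:berge}}
\begin{proof}
Torus knots are Berge knots, so by the Cyclic Surgery Theorem \cite{cgls} we may assume that $K'$ is nontrivial and that the slope is an integer. After a reflection the slope is $r$. Let $K$ be the dual knot. By \cite[Theorems 1.2 and 1.3]{greene} there is a Berge knot of genus $g$ whose $r$--surgery is the same lens space and whose dual knot is homologous to $K$. The two dual knots have the same $\delta$ and the same $\lambda_2$.

If $g\leq9$ and $r\geq30$, then $r\geq\frac83g+5$. Hence in all three cases Proposition~\ref{prop:list} gives $\delta>\lambda_2$. By Corollary~\ref{cor:sphere}, $K$ has bridge number at most $1$, and so $K'$ is a Berge knot by \cite[Theorem 2]{berge}; compare \cite[proof of Theorem 1.2]{baker}. Duals of Berge knots are simple knots, and there is only one simple knot in each homology class \cite{berge,greene}. In case (3) the knots $K'$ and $B$ thus have homeomorphic exteriors, and the last assertion follows from \cite{gl}.
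\end{proof}

\subsection{The conjecture of Goda and Teragaito}
The following inequalities were conjectured in \cite{gt}. The upper bound is known \cite{baker,ss}. After \cite{greene,guo,ss} the lower bound remained open for $(r,g)=(19,6)$.

\begin{cor}
If a hyperbolic knot of genus $g$ in $S^3$ has a lens space surgery of order $r$, then $2g+8\leq r\leq4g-1$.
\end{cor}

\begin{proof}
Suppose $r\leq2g+7$. The inequality $2g-1\leq r-2\sqrt{(4r+1)/5}$ of \cite[Theorem 1.4]{greene} gives $r\leq19$, so the knot is a Berge knot by Theorem~\ref{thm:berge}. In Berge's table \cite{berge} the only hyperbolic knot with $r\leq19$ is the $(-2,3,7)$--pretzel knot. It has $g=5$ and $r\geq18$, a contradiction.
\end{proof}

\subsection{Further questions}
We do not reach the optimal statement, which would imply the whole Berge conjecture. A version of it is raised in \cite{gn}.

\begin{question}
Does every knot in a lens space with $\delta>0$ have bridge number at most $1$?
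\end{question}

Our method has two limitations. First, we need the hypothesis on $\lambda_0$, so for knots with $\lambda_0>1$ we do not claim that Theorem~\ref{main} contains Baker's theorem. Second, we need a Scharlemann cycle on a prescribed side of the Heegaard torus, and we know that one exists only when $\delta>\lambda_2$. The first Berge class that fails this inequality has $(r,g)=(30,10)$, with $\delta=11$ and $\lambda_2=13$.

\section{Preliminaries}

\subsection{Graphs of intersection}\label{sec:graphs}
Let $Y$ be either the lens space $X$ or a solid torus, and let $K\subseteq Y$ be a knot. If $Y$ is a solid torus we assume that $K$ has nonzero winding number. A connected oriented surface $R$, properly embedded in $Y-N(K)$, is \emph{coherent of degree $n$} if on each boundary torus $\bdry R$ consists of coherently oriented parallel essential curves, and $\bdry R$ crosses a meridian of $K$ exactly $n>0$ times. We orient $K$ in the direction of $\bdry R$.

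Let $\Sigma$ be a sphere or torus when $Y=X$, and a meridian disk when $Y$ is a solid torus. Assume that $\Sigma$ meets $N(K)$ in $t\geq1$ meridian disks, the \emph{vertices}. We always arrange that $\Sigma$ is transverse to $R$, and that each boundary component of $\Sigma-N(K)$ meets $\bdry R$ in points of a single sign.

The arcs of $R\cap\Sigma$ are the \emph{edges}. The components of $R$ cut along the edges are the \emph{faces}; circles of $R\cap\Sigma$ are ignored here. The boundary of a face alternates between sides of edges and arcs of $\bdry R$, which are its \emph{corners}. A corner either lies on $\bdry Y$ or runs along one of the $t$ arcs into which $\Sigma$ cuts $K$.

The two ends of an edge are intersection points of opposite sign. This gives the \emph{parity rule}: an edge either joins two vertices at which $K$ crosses $\Sigma$ in opposite directions, or joins a vertex to $\bdry Y$.

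An edge is \emph{essential} if it does not cut a disk off $R$. A \emph{Scharlemann face of length $\ell$} is a disk face with $\ell\geq2$ corners, all running along the same arc of $K$. Its edges form a Scharlemann cycle. We use the following standard observation. Suppose a $1$--handle is attached to one side of a sphere or disk, and a disk on that side, with interior disjoint from both, has boundary running $\ell\geq2$ times over the handle in the same direction. Then a neighborhood of their union contains a punctured lens space of order $\ell$.

\subsection{Thin position}
We need just one consequence of thin position.

\begin{lemma}[Gabai]\label{lem:thin}
If $K\subseteq X$ is not $0$--bridge, then there is a Heegaard torus $\hatT$ meeting $K$ such that every edge of $S\cap\hatT$ is essential in $S$.
\end{lemma}

This is the argument of \cite[Section 4]{gabai3} applied to the sweepout of $X$ by Heegaard tori, as in \cite[Section 2.3]{baker}; see \cite{rieck} for general Heegaard splittings. It requires the slope of $\bdry S$ to be nonmeridional, and places no condition on the number of components of $\bdry S$.

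\subsection{Outline of proof of Theorem~\ref{main}}
The theorem is assembled from three propositions, proved in the next three sections.

\begin{proof}[Proof of Theorem~\ref{main}]
Each hypothesis implies $\delta>\lambda_2$. If $s=1$, this says that $S$ is a disk, and so $K$ is $0$--bridge. Assume $s\geq2$. Each core generates $H_1(X)$ and the linking form is nonsingular, so $\lambda_1\geq1$ and $\delta\geq2$.

Suppose $K$ is not $0$--bridge. Proposition~\ref{prop:torus} gives a Heegaard torus with at least $\delta$ Scharlemann faces, each lying in one of the two Heegaard solid tori. By Proposition~\ref{prop:core}, the solid torus whose core has $\lambda=\lambda_i$ contains at most $\lambda_i$ of them. Thus $\delta\leq\lambda_1+\lambda_2$, which proves (1).

Since $\delta>\lambda_2$, the solid torus with $\lambda=\lambda_1$ contains a Scharlemann face. Proposition~\ref{prop:core} then provides a core $C$ of it, disjoint from $K$, that meets $S$ in exactly $\lambda_1$ points of the same sign. If also $\delta\geq\lambda_0+\lambda_1$, Proposition~\ref{prop:bridge} shows that $K$ has bridge number at most $1$. This proves (2).
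\end{proof}

\section{Counting Scharlemann cycles}

The proof of the next lemma is a winding number count in the spirit of Klyachko \cite{klyachko} and Duncan--Howie \cite{dh}. For closed $\Sigma$ the lemma is a quantitative form of the principle of Hayashi and Motegi \cite{hm} that a disk face of the subgraph belonging to one label contains a Scharlemann cycle.

\begin{lemma}\label{lem:count}
Let $R$, $n$ and $\Sigma$ be as in Section~\ref{sec:graphs}, and let $\theta$ be one of the arcs into which $\Sigma$ cuts $K$. Then at least $n+\chi(R)$ faces are disks for which either
\begin{enumerate}
\item all corners run along a single arc of $K$, or
\item every corner runs along $\theta$ or lies on $\bdry Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the arcs $\theta=\theta_0,\theta_1,\dots,\theta_{t-1}$ in order along $K$. Let vertex $i$ be the one between $\theta_i$ and $\theta_{i+1}$, with indices modulo $t$. Give the label $i$ to each corner along $\theta_i$, and the label $0$ to each corner on $\bdry Y$.

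Traverse the oriented boundary of a face $F$. If a side of an edge leads from a corner labeled $c$ to a corner labeled $c'$, define its \emph{drop} to be the residue of $c-c'$ in $\{0,\dots,t-1\}$. The drops around $\bdry F$ add up to $t\,\omega(F)$ for an integer $\omega(F)\geq0$.

Suppose $e_1$ edges join two vertices and $e_2$ edges join a vertex to $\bdry Y$. By the parity rule there are no other edges, and $2e_1+e_2=nt$. An edge of the first kind joins vertices $i\neq j$. The drops of its two sides are the residues of $i-j-1$ and $j-i-1$, and their sum is $t-2$. An edge of the second kind at vertex $i$, where $0\leq i<t$, has drops $i$ and $t-1-i$. Therefore
\[
t\sum_F\omega(F)=(t-2)e_1+(t-1)e_2=t(e_1+e_2-n).
\]
Since $\sum_F\chi(F)=\chi(R)+e_1+e_2$, we obtain
\[
\sum_F\bigl(\chi(F)-\omega(F)\bigr)=n+\chi(R).
\]
A term on the left is positive only if $F$ is a disk with $\omega(F)=0$, and then it equals $1$. All corners of such a disk have the same label.
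\end{proof}

Take $R=S$. If every edge is essential, then no disk face has a single corner, and Lemma~\ref{lem:count} gives at least $\delta$ Scharlemann faces. We next clear circles of intersection from their interiors.

\begin{lemma}\label{lem:sphere}
If $\delta\geq2$, then every sphere in $X$ that meets $K$ has an inessential edge of intersection with $S$.
\end{lemma}

\begin{proof}
Suppose not, and choose a counterexample $\Sigma$ with $|S\cap\Sigma|$ minimal. No circle of $S\cap\Sigma$ bounds a disk in $S$. Otherwise we could compress $\Sigma$ along an innermost such disk and keep a component that meets $K$.

By Lemma~\ref{lem:count} there are distinct Scharlemann faces $f$ and $f'$, and their interiors miss $\Sigma$. Each gives a punctured lens space in $X$ whose order is the length of the face. As $X$ is irreducible, both lengths equal $r\geq s$. Thus $f$ contains all $s$ corners along its arc of $K$, and its boundary contains every edge at the two ends of that arc. In particular $f'$ belongs to a different arc.

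If the two arcs have no common end, then the edges of $f$ and of $f'$ lie in disjoint disks of $\Sigma$. If they have a common end, then the edges at that end show that they have both ends in common, so they lie on opposite sides of $\Sigma$. In either case $X$ contains two disjoint punctured lens spaces of order at least $2$, which is impossible.
\end{proof}

\begin{prop}\label{prop:torus}
Suppose $\delta\geq2$ and $K$ is not $0$--bridge. Then there is a Heegaard torus $\hatT$ with at least $\delta$ Scharlemann faces, all of whose interiors are disjoint from $\hatT$.
\end{prop}

\begin{proof}
Among the tori satisfying the conclusion of Lemma~\ref{lem:thin}, choose $\hatT$ with $|S\cap\hatT|$ minimal. By Lemma~\ref{lem:count} it suffices to show that no circle of $S\cap\hatT$ bounds a disk in $S$.

If one does, compress $\hatT$ along an innermost such disk. This leaves the edges unchanged and removes a circle of intersection. The result is either a sphere, or a sphere together with a torus isotopic to $\hatT$. By Lemma~\ref{lem:sphere} the sphere misses $K$. So the second case occurs, and the new torus contradicts minimality.
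\end{proof}

\section{Scharlemann cycles and cores}

Let $\theta$ be a properly embedded arc in a solid torus $V$. Let $H$ be a closed tubular neighborhood of $\theta$, and let $\mu\subseteq\bdry H$ be a meridian. A \emph{Scharlemann disk of length $\ell\geq2$} is a properly embedded disk $f$ in the exterior $\overline{V-H}$ whose boundary runs over $H$ in $\ell$ arcs, each crossing $\mu$ once and all in the same direction. A Scharlemann face lying in a Heegaard solid torus is such a disk, once the other arcs of $K$ are forgotten.

\begin{lemma}\label{lem:winding}
Let $f$ be a Scharlemann disk of length $\ell$. Then $\theta$ is boundary parallel, and every closed curve in $V$ disjoint from $H\cup f$ has winding number divisible by $\ell$.
\end{lemma}

\begin{proof}
Let $Z$ be a thin regular neighborhood of $\bdry V\cup H\cup f$ in $V$, and let $V_1=\overline{V-Z}$. The curve $\bdry f$ is nonseparating on the genus two boundary of $\overline{V-H}$, so $\bdry V_1$ is a torus. Up to homotopy, $Z$ is obtained from $\bdry V$ by attaching a $1$--cell and then a $2$--cell that runs over it with degree $\ell$. Hence $H_2(Z,\bdry V)=0$ and $H_1(Z,\bdry V)=\Z/\ell$. The exact sequence of the triple $(V,Z,\bdry V)$, with excision and duality, becomes
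\[
0\longrightarrow H^1(V)\longrightarrow H^1(V_1)\longrightarrow\Z/\ell\longrightarrow0,
\]
where the first map is restriction.

In particular $V_1$ does not lie in a ball in $V$. A torus in a solid torus either lies in a ball or bounds a solid torus, so $V_1$ is a solid torus. By the exact sequence its core has winding number $\pm\ell$ in $V$. This proves the second assertion.

Now $\overline{V-H}$ is $V_1$ with a $1$--handle attached, so it is a handlebody. Attaching a $2$--handle along $\mu$ gives the handlebody $V$. By \cite{gordon}, if attaching a $2$--handle to a handlebody gives a handlebody, then the attaching curve meets the boundary of some properly embedded disk exactly once. Such a disk is a bridge disk for $\theta$.
\end{proof}

For distinct points $x,y\in\bdry f\cap\mu$, let $J_f(x,y)$ be the knot in $V$ formed from an arc in $f$ and an arc in the meridian disk of $H$ bounded by $\mu$, both joining $x$ to $y$. Its isotopy class in $V$ does not depend on the choice of arcs.

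\begin{lemma}\label{lem:chord}
For any Scharlemann disk $f$ there are points $x,y$ such that $J_f(x,y)$ is isotopic to the core of $V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:winding} there is a bridge disk $\Delta\subseteq\overline{V-H}$. We may take it transverse to $f$ and disjoint from $f$ on $\bdry H$. We induct on $|f\cap\Delta|$.

Suppose first that $f\cap\Delta=\emptyset$. Cutting $\overline{V-H}$ along $\Delta$ gives a solid torus $V'$ that contains $f$ and has the same core as $V$. The circle $\mu$ becomes an arc on $\bdry V'$ that crosses $\bdry f$ at least twice, always in the same direction. So $\bdry f$ does not separate $\bdry V'$, and $f$ is a meridian disk of $V'$. Let $x,y$ be consecutive crossings on this arc. The subarc between them spans the annulus $\bdry V'-\bdry f$, so its union with an arc of $f$ is isotopic to the core of $V'$. This union is also isotopic to $J_f(x,y)$.

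Now suppose $f\cap\Delta\neq\emptyset$. Circles of intersection can be removed by an isotopy of $\Delta$, so assume there are only arcs. Choose an outermost subdisk of $\Delta$ that misses $H$. Surgery on $f$ along it gives disks $f'$ and $f''$. Each meets $\Delta$ in fewer arcs than $f$ does, and each can be pushed off $f$. The points of $\bdry f\cap\mu$ are divided between $f'$ and $f''$.

If one of these disks, say $f'$, has at least two of the points, then it is a Scharlemann disk. Any two of its points $x,y$ are joined by an arc in the part of $f'$ that comes from $f$. Thus $J_{f'}(x,y)$ is isotopic to $J_f(x,y)$, and induction applies. Otherwise $f'$ has exactly one of the points. It is then a bridge disk disjoint from $f$, and the first case applies.
\end{proof}

\begin{prop}\label{prop:core}
Let $\hatT$ be as in Proposition~\ref{prop:torus}. Let $V$ be one of the solid tori that it bounds, and let $\lambda_V$ be the value of $\lambda$ on the core of $V$. Then $V$ contains at most $\lambda_V$ Scharlemann faces. If it contains at least one, then there is a core $C$ of $V$, disjoint from $K$, that meets $S$ transversely in exactly $\lambda_V$ points of the same sign.
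\end{prop}

\begin{proof}
Suppose $f\subseteq V$ is a Scharlemann face. Let $\mu$ be a meridian of its arc of $K$, choose $x,y$ by Lemma~\ref{lem:chord}, and join them by an arc $\alpha\subseteq f$. The surface $S$ crosses $\mu$ in $s$ points of the same sign, which divide $\mu$ into $s$ segments. The points $x,y$ cut $\mu$ into arcs $\mu'$ and $\mu''$ made of $n'$ and $n''$ segments, where $n'+n''=s$. Both $\alpha\cup\mu'$ and $\alpha\cup\mu''$ are isotopic in $V$ to the core.

Push these two curves slightly in the positive normal direction of $S$, which we take tangent to $\mu$ along $\mu$, and then push them off $\bdry N(K)$. The arc $\alpha$ leaves $S$. Each of $\mu'$ and $\mu''$ loses the intersection point at one of its ends and keeps the others. We obtain cores $C'$ and $C''$ of $V$ that meet $S$ in exactly $n'$ and $n''$ points, each with a single sign. Their linking numbers with $K$ are $\pm n'/s$ and $\pm n''/s$, so $\min(n',n'')=\lambda_V$. Let $C$ be the one that realizes the minimum.

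The curve $C$ misses $N(K)$ and has winding number $\pm1$ in $V$. By Lemma~\ref{lem:winding} it meets every Scharlemann face in $V$. So there are at most $|C\cap S|=\lambda_V$ such faces.
\end{proof}

\section{Knots in solid tori}

In the next two lemmas $K$ is a knot of winding number $w\geq1$ in a solid torus $W$. The first lemma is close to results obtained with sutured manifolds in \cite{gabaitori,scharlemann}. Here it follows directly from Lemma~\ref{lem:count}.

\begin{lemma}\label{lem:disk}
Let $R\subseteq W-N(K)$ be coherent of degree $n$, with $n+\chi(R)>0$. Then there is a meridian disk $D$ of $W$ that meets $K$ in exactly $w$ points, such that each of the $w$ arcs of $K$ is, by itself, unknotted in the ball obtained by cutting $W$ along $D$.
\end{lemma}

\begin{proof}
Choose a meridian disk $D$, positioned as in Section~\ref{sec:graphs}, to minimize first $t=|D\cap K|$ and then $|D\cap R|$. No circle of $D\cap R$ bounds a disk in $R$, since exchanging a subdisk of $D$ for an innermost such disk would contradict minimality. So the interior of every disk face misses $D$.

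Suppose $t>w$. Then some arc $\theta$ of $K$ has both ends on the same side of $D$. Let $F$ be a face given by Lemma~\ref{lem:count} for this $\theta$. We claim that $F$ has no corner on $\bdry W$. Otherwise all its corners on $K$ run along $\theta$. Every edge has an end on $K$, so $F$ approaches each of its edges from the same side of $D$ as $\theta$ does. But a corner on $\bdry W$ runs from one side of $D$ to the other. This proves the claim.

Thus all corners of $F$ run along one arc of $K$. If there is only one corner, $F$ guides an isotopy that reduces $t$. If there are more, $F$ gives a punctured lens space in $W$. Both are impossible, so $t=w$.

Now $K$ crosses $D$ always in the same direction, and by the parity rule every edge joins a vertex to $\bdry W$. Let $\theta$ be any arc of $K$. Lemma~\ref{lem:count} gives a disk face with $\ell\geq1$ corners along $\theta$ and all other corners on $\bdry W$. If $\ell\geq2$, we get a punctured lens space in a ball. Hence $\ell=1$, and $\theta$ is boundary parallel in the ball.
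\end{proof}

The next lemma uses Gabai's outermost vertex argument from \cite{gabaitori}.

\begin{lemma}\label{lem:planar}
Suppose $W-N(K)$ contains a coherent planar surface $R$ whose boundary consists of $n\geq1$ longitudes of $K$ and one curve on $\bdry W$. Then $K$ is isotopic to the union of an arc in $\bdry W$ and a boundary parallel arc in $W$.
\end{lemma}

\begin{proof}
Since $n+\chi(R)=1$, we may take $D$ as in Lemma~\ref{lem:disk}. Let $B$ be $W$ cut along $D$. If $w=1$, then $K$ is a core of $W$ and we are done. Assume $w\geq2$.

View $R$ as a disk with $n$ holes. Each hole is joined to the outer boundary by $w$ edges, which cut the disk into $w$ sectors. Choose a hole and one of its sectors so that the sector contains as many holes as possible. The other $w-1$ sectors of this hole then contain no holes, since a hole in one of them would have a sector containing more.

The union of these $w-1$ sectors is a disk $E$. Its boundary consists of two edges $e,e'\subseteq D$, an arc $\alpha\subseteq\bdry W$, and an arc that runs once along all the arcs of $K$ except one, say $\theta$. An isotopy across $E$ takes $K$ to $\alpha\cup e\cup\theta\cup e'$.

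The arc $\theta$ is unknotted in $B$, and $e$ and $e'$ extend it along $\bdry B$. A small push therefore turns $e\cup\theta\cup e'$ into a properly embedded unknotted arc in $B$ whose ends lie in the annulus $B\cap\bdry W$. An unknotted arc in a ball is parallel to any arc of the boundary sphere with the same ends. Choosing the latter in the annulus shows that our arc is boundary parallel in $W$.
\end{proof}

We now return to the lens space. The planar surface comes from the triangle inequality for the Thurston norm $\|\cdot\|$ \cite{thurston}.

\begin{prop}\label{prop:bridge}
Let $C\subseteq X-K$ be the core of a Heegaard solid torus, and suppose that $C$ meets $S$ transversely in $c\geq1$ points of the same sign. If $\delta>c$ and $\delta\geq\lambda_0+c$, then $K$ has bridge number at most $1$.
\end{prop}

\begin{proof}
Let $W=X-N(C)$, $Q=W-N(K)$ and $S_0=S\cap Q$. The boundary of $S_0$ on $\bdry W$ consists of $c$ coherently oriented meridians of $C$, each winding $r$ times around $W$. So $K$ has winding number $w=cr/s\geq1$ in $W$. The surface $S_0$ is coherent of degree $s$, and
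\[
s+\chi(S_0)=\delta-c>0.
\]
By Lemma~\ref{lem:disk} some meridian disk of $W$ meets $Q$ in a planar surface $P$ with $\chi(P)=1-w$.

Embed $W$ in $S^3$ in the standard way, and let $l$ and $\mu$ be the resulting longitude and meridian of $K$. The group $H_2(Q,\bdry Q)$ has a basis $A,[P]$ whose boundaries on $\bdry N(K)$ are $l$ and $w\mu$. Write $[S_0]=sA+y[P]$. Then $\bdry S$ is homologous to $sl+yw\mu$, so the self-linking number of $K$ in $X$ is $\pm yw/s$. Hence there is an integer $m$ with $|ms-yw|=\lambda_0$. Put $z=wA+m[P]$. Then
\[
sz=w[S_0]+(ms-yw)[P].
\]
Neither $S_0$ nor $P$ is a disk, so
\[
s\|z\|\leq w(s-\delta+c)+\lambda_0(w-1)\leq ws-(\delta-c)<ws.
\]
Thus $\|z\|\leq w-1$.

Represent $z$ by a norm minimizing surface $R$ with no closed components, whose boundary on each torus consists of coherently oriented essential curves. Since $w\neq0$, the first homology of each boundary torus injects into $H_1(Q)$. So every component of $R$ meets both tori, and $-\chi(R)=\|z\|$. The boundary of $z$ on $\bdry N(K)$ is $w(l+m\mu)$, so $R$ has exactly $w$ boundary curves there, all longitudes of $K$.

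Capping off these $w$ curves abstractly gives a surface with Euler characteristic at least $1$ and no closed components. One of its components is therefore a disk. The corresponding component of $R$ satisfies the hypothesis of Lemma~\ref{lem:planar}. So $K$ is isotopic to the union of an arc in $\bdry W$ and a boundary parallel arc in $W$. Pushing the interior of the first arc into $N(C)$ completes the proof.
\end{proof}

\section{Berge's list}

It remains to determine when the dual of a Berge knot satisfies $\delta>\lambda_2$. In this section $s=r$ and $\delta=r-2g+1$, so the inequality $r\geq\frac83g+5$ is equivalent to
\begin{equation}\label{eq:range}
4\delta\geq r+19.
\end{equation}
The dual knot $K$ generates $H_1(X)$ and has self-linking number $\pm1/r$, and the two cores have linking number $\pm1/r$. It follows that if $K$ is homologous to $k$ times a core, then $\lambda_1$ and $\lambda_2$ are the least absolute residues of $k$ and $k^{-1}$ modulo $r$, in some order.

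We use the classification of Berge knots with positive slope $r$ in the form given in \cite[Section 6.2]{rasmussen} and \cite[Section 1.2]{greene}, together with the following known facts.

\smallskip
\emph{Types I--V} (which include type VI). These are closed braids on $k$ strands with a solid torus surgery \cite{bergetori}. By \cite{gabaibraids} the braid is $(\sigma_b\cdots\sigma_1)(\sigma_{k-1}\cdots\sigma_1)^n$ with $0\leq b\leq k-1$, and $r$ is $nk+b$ or $nk+b+1$. Types I and II are the torus knots and the satellite knots, and they have $r\equiv\pm1\pmod k$. In the other types $r\equiv\pm\rho\pmod{k^2}$, where for some $\epsilon=\pm1$ and $d\geq1$:
\[
\begin{array}{lll}
\text{III} & \rho=(2k-\epsilon)d, & d\mid k+\epsilon\ \text{ and }\ (k+\epsilon)/d\ \text{ is odd};\\
\text{IV} & \rho=(k-\epsilon)d, & d\mid 2k+\epsilon;\\
\text{V} & \rho=(k+\epsilon)d, & d\mid k+\epsilon\ \text{ and }\ d\ \text{ is odd}.
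\end{array}
\]

\emph{Types VII and VIII.} These have $r=a^2+ab+b^2$ and $r=a^2+3ab+b^2$ respectively, with $1\leq a\leq b$ coprime. In both types $\delta=2(a+b)$, and $a=1$ gives a torus knot \cite{yamada1}; see also \cite[Section 3]{cornwell}. In type VII, $k^2+k+1\equiv0\pmod r$.

\smallskip
\emph{Types IX and X} (which include types XI and XII). For $j\in\Z$ these have
\[
(r,\delta)=(22j^2+9j+1,\ |9j+2|)\quad\text{and}\quad(r,\delta)=(22j^2+13j+2,\ |9j+3|).
\]
The values $j=0,-1$ give unknots and torus knots \cite{yamada2}; see also \cite[Table 3]{cornwell}.

\begin{prop}\label{prop:list}
Consider an integral lens space surgery of order $r$ on a nontrivial Berge knot. Suppose that the knot is a torus knot or a satellite knot, or that $r\leq29$, or that \eqref{eq:range} holds. Then $\delta>\lambda_2$.
\end{prop}

\begin{proof}
\textbf{Case 1: types I--V.} Here $k\geq2$ and $r$ is prime to $k$, so $n=\lfloor r/k\rfloor\geq0$. The braid is positive, whence $2g-1=n(k-1)+b-k$ and
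\begin{equation}\label{eq:braid}
k+n\leq\delta\leq k+n+1.
\end{equation}
Together with $\delta\equiv r+1\pmod2$, this determines $\delta$.

Suppose $r=ik\pm1$. Since $\delta<r$, \eqref{eq:braid} forces $i\geq2$. Then
\[
\delta\geq k+i-1>\max(i,k)\geq\lambda_2.
\]
This settles types I and II, and so all torus knots and satellite knots.

Now suppose $r\not\equiv\pm1\pmod k$. Then $k\geq5$, $k\neq6$ and $d\not\equiv\pm1\pmod k$. If \eqref{eq:range} holds, then \eqref{eq:braid} gives
\[
nk+2\leq r\leq4k+4n-15.
\]
Hence $(n-4)(k-4)<0$, so $n\leq3$ and $r\leq4k-3$. It is therefore enough to consider $r\leq\max(29,4k-3)$.

Because $d\not\equiv\pm1\pmod k$, we have $d\geq2$. For the same reason the complementary divisor of $d$ is at least $3$ in types III and IV, and at least $2$ in type V. In each type this gives $\rho\leq(2k^2+k-1)/3$. So either $r=\rho$, or
\[
r\geq k^2-\rho\geq(k^2-k+1)/3.
\]
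For $k\geq13$ the last quantity exceeds $4k-3$, so $r=\rho\leq4k-3$. This forces type IV or V with $d=3$. Then $r=9j$ and $k=3j\pm1$ for some $j$.

For $k\leq12$ the possibilities are as follows.
\[
\begin{array}{c|c|c|c|c|c|c|c}
k&5&7&8&9&10&11&12\\ \hline
\rho&18&18,30&27,45&34,50&27,63&36,46,50,84&55\\
r&7,18&18,19&19,27&31&27,37&36,37&\text{none}
\end{array}
\]
The entries $r=18,27,36$ again have the form $r=9j$, $k=3j\pm1$. Computing $k^{-1}$ modulo $r$ and using \eqref{eq:braid}, we find these values.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c|c}
r&9j\ \ (j\geq2)&7&19&31&37\\ \hline
\lambda_1,\lambda_2&3j-1,\ 3j+1&2,3&7,8&7,9&10,11\\
\delta&3j+3&6&10&12&14
\end{array}
\end{equation}
In every column $\delta>\lambda_2$.

\smallskip
\textbf{Case 2: types VII and VIII.} By Case 1 we may assume $a\geq2$. Put $u=a+b$, so that \eqref{eq:range} reads $8u\geq r+19$. In type VIII we have $r=u^2+ab\geq u^2+6\geq31$, and neither hypothesis holds. In type VII we have $r=u^2-ab>3u^2/4$, and either hypothesis gives $u\leq7$. So $(a,b)$ is $(2,3)$, $(3,4)$ or $(2,5)$. The last has $r=39$ and $\delta=14$, and satisfies neither hypothesis. The first two have $r=19$ and $r=37$, and solving $k^2+k+1\equiv0\pmod r$ gives the values in \eqref{eq:table}.

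\smallskip
\textbf{Case 3: types IX and X.} By Case 1 we may assume $j\neq0,-1$. For $j=1$ the pair $(r,\delta)$ is $(32,11)$ or $(37,12)$. For $|j|\geq2$ we have $r\geq64$ and $4\delta<r$. So neither hypothesis holds.
\end{proof}

\end{document}
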